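\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pl}{\Phi^{\mathsf{plant}}}
\newcommand{\Sat}{\Phi^{\mathsf{sat}}}
\newcommand{\vr}{\varrho}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}
\title{The critical window for Local Search on planted and satisfiable SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local Search starts from a random assignment and flips variables as long as this strictly reduces the number of unsatisfied clauses. Bulatov and Skvortsov proved that on planted 3-CNFs it passes from failure to success at clause-to-variable ratio $(\frac76+o(1))\ln n$. We determine its success probability up to $o(1)$ at every ratio and for every fixed clause length $k\ge2$, both for planted formulas and for uniformly random satisfiable formulas. At ratio $\frac{2^k-1}{2k}(\ln n+2\ln\ln n+c)$ the number of clauses left unsatisfied is asymptotically Poisson with mean $\frac{k-1}4\theta e^{-c}$, where $\theta$ is an absolute constant defined through the simple random walk in the plane. We also find the limit law at a second transition, at ratio $n^{-1/(k+1)}$, and show that the algorithm fails everywhere between the two.
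\end{abstract}

\section{Introduction}

A $k$-CNF is a conjunction of $m$ clauses over $n$ Boolean variables, each clause being a disjunction of $k$ literals. Finding a satisfying assignment is NP-hard for $k\ge3$, so it is natural to ask how simple heuristics behave on typical satisfiable formulas. We answer this question for Local Search. Throughout, $k\ge2$ is fixed, $\vr=m/n$ is the \emph{density}, and whp means with probability tending to 1 as $n\to\infty$.

\paragraph{The distribution.}
In the uniform distribution $\Phi(n,m)$ the clauses are independent and uniformly random. At high density such a formula is whp unsatisfiable, and there are two standard ways to force a solution. The \emph{satisfiable} distribution $\Sat(n,m)$ is $\Phi(n,m)$ conditioned on satisfiability. The \emph{planted} distribution $\Pl(n,m)$ picks a random assignment and then $m$ independent random clauses that it satisfies.

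The satisfiable distribution is harder to study because its clauses are dependent. If $\vr$ is a large enough multiple of $\ln n$, the solution is whp unique and the two distributions essentially coincide \cite{BBG}. At lower densities, sufficiently unlikely events can still be transferred from one to the other. This was used to describe the set of solutions in \cite{AC,CKV,FFV}. A nonrigorous comparison of the two distributions appears in \cite{AMZ}. The transition studied here lies well below the density at which the solution becomes unique, and it concerns events of constant probability, so we need a finer comparison.

\paragraph{The algorithm.}
Local Search (LS) begins with a uniformly random assignment. While some flip of a single variable strictly increases the number of satisfied clauses, it performs a uniformly random such flip.

Koutsoupias and Papadimitriou \cite{KP} proved that greedy flipping succeeds on random satisfiable 3-CNFs of linear density. The closest work to ours is by Bulatov and Skvortsov \cite{BS}. For planted 3-CNFs they proved that LS whp succeeds if $\vr\ge\kappa\ln n$ with $\kappa>\frac76$, and whp fails if $\Omega(1)\le\vr\le\kappa\ln n$ with $\kappa<\frac76$. They also showed that a linear number of clauses stay unsatisfied at constant density, and indicated a second transition near $n^{-1/4}$. Other work treats different heuristics: local search with larger moves \cite{FV}, GSAT with plateau moves \cite{Sk}, and evolutionary algorithms at densities above a sufficiently large multiple of $\ln n$ \cite{DNS,BD}. The results of \cite{DNS} cover $k$-CNFs and the satisfiable distribution.

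\paragraph{Our contribution.}
Put
\[
\la=\frac{k\vr}{2^k-1},\qquad \nu=(k-1)\,n\la^2e^{-2\la},\qquad
\mu=\begin{cases} b_k\,n\vr^{k+1}&\text{if }\vr\le1,\\ \theta\nu&\text{if }\vr>1.\end{cases}
\]
Here $\theta\in(0,\frac14]$ is the constant of Lemma~\ref{lem:theta}, which depends neither on $k$ nor on the distribution, and
\[
b_k=\frac{k^k}{2^{k(k+1)}}\ \text{ for }\Sat,\qquad
b_k=\frac{k^k}{2^{k(k+1)}}\cdot\frac{(1-2^{-k})^k-2^{-k}}{(1-2^{-k})^{k+1}}\ \text{ for }\Pl .
\]

\begin{theorem}\label{the:main}
Let $k\ge2$, let $m=m(n)\ge1$ be arbitrary, and let $\vf$ be drawn from $\Pl(n,m)$ or from $\Sat(n,m)$. Let $X$ be the number of clauses that the output of LS leaves unsatisfied. Then
\[
\Pr(\text{LS finds a solution})=e^{-\mu}+o(1).
\]
More precisely:

(1) If $\mu\to\mu_0<\infty$, then $X$ converges in distribution to a Poisson variable with mean $\mu_0$.

(2) If $\mu\to\infty$, and $\vr\to0$ or $\vr\to\infty$, then $X/\mu\to1$ in probability.

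(3) If $\vr=\Theta(1)$, then whp $X=\Theta(n)$.
\end{theorem}

Substitution gives the two critical windows.

\begin{corollary}
For both distributions, the success probability of LS tends to
\begin{align*}
&\exp\left(-\tfrac{k-1}4\,\theta e^{-c}\right)&&\text{if }\ \vr=\tfrac{2^k-1}{2k}\,(\ln n+2\ln\ln n+c+o(1)),\\
&\exp\left(-b_kc^{k+1}\right)&&\text{if }\ \vr=(c+o(1))\,n^{-1/(k+1)}.
\end{align*}
\end{corollary}

Thus the threshold for 3-SAT is $\frac76\ln n+\frac73\ln\ln n+O(1)$. At $\vr=\frac76\ln n$, the case left open in \cite{BS}, LS fails and leaves about $\frac\theta2\ln^2n$ clauses unsatisfied. The constant $\theta$ is given by explicit rational upper and lower bounds that converge to it; we do not know a closed form. In case (3) we do not determine whether $X/n$ has a limit.

The obstructions called caps and crowns, and the comparison of LS with Straight Descent, come from \cite{BS}. We carry out that comparison by a core construction in the style of \cite{AK,Fl}. Three further steps give the exact answer. First, at high density almost all unsatisfied clauses come from caps. Second, a cap traps LS with probability tending to the constant $\theta$, whereas the argument of \cite{BS} gives a lower bound of order $\ln^{-6}n$. Third, Lemma~\ref{lem:transfer} compares the two distributions near a bounded set of variables up to a factor $1+o(1)$, even for very rare local configurations.

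Section~2 contains the definitions and the comparison of the distributions. Section~3 reduces the high density case to caps and proves success above the threshold. Section~4 computes the effect of caps and crowns and completes the proof.

\section{Preliminaries}

\paragraph{SAT.}
A clause is an ordered $k$-tuple of literals on distinct variables. A formula is a sequence of $m$ clauses, with repetitions allowed, over a set $V$ of $n$ variables. Let $Z(\vf)$ be its number of solutions, and let $F(\vf)$ be the set of variables that take both values in solutions. Implicit constants may depend on $k$ and on other fixed parameters, and $n$ is always large.

Exchanging a variable with its negation throughout a formula does not change the distribution of $X$. Use such exchanges to turn the planted solution, or a uniformly random solution in the case of $\Sat$, into the all-ones assignment. Then $\Pl$ becomes the uniform distribution $P=P_{n,m}$ on formulas in which every clause has a positive literal, and $\Sat$ becomes
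\begin{equation}\label{eq:Q}
Q(\vf)=Q_{n,m}(\vf)=\frac{P(\vf)}{a_{n,m}Z(\vf)},\qquad a_{n,m}=\E_P(1/Z).
\end{equation}
Whenever $\la\to\infty$ we work with $P$ and $Q$. A statement that mentions neither applies to both.

A variable \emph{supports} a clause if it is the only variable occurring positively in it. Let $s(v)$ be the number of clauses supported by $v$. Under $P$, each clause is supported by $v$ with probability exactly $\la/m$.

\paragraph{Local search.}
Given an assignment $u$, a clause \emph{votes} for $v=1$ if it contains the literal $v$ and all its other literals are false. Votes for $v=0$ are defined in the same way with $\ov v$. The \emph{margin} $h_v(u)$ is the number of votes for $v=1$ minus the number of votes for $v=0$. It does not depend on $u_v$.

Give each variable an independent Poisson clock of rate 1. When the clock of $v$ rings, \emph{update} $v$: set it to 1 if its margin is positive, set it to 0 if its margin is negative, and otherwise leave it unchanged. The resulting sequence of flips is a run of LS.

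\emph{Straight Descent} (SD) uses the same initial assignment and the same clocks, but sets a variable to 1 at every ring. Let $\tau_v=0$ if $v$ is initially 1, and otherwise let $\tau_v$ be the time of its first ring. In SD, $v$ equals 1 exactly at the times $t\ge\tau_v$. We say that $v$ \emph{follows SD} if it has the same value in both processes at all times.

\paragraph{Random graphs.}
In the primal graph $G(\vf)$ two variables are adjacent if they share a clause. A set of variables is \emph{connected} if it induces a connected subgraph. For $U\subseteq V$, let $e(U)$ be the number of clauses with at least two variables in $U$. Let $d(v,U)$ be the number of clauses containing both the variable $v$ and a variable of $U\setminus\{v\}$. We use standard concentration inequalities and the method of factorial moments, see \cite{JLR}.

A satisfiable formula remains satisfiable with probability at least $1/2$ when a uniformly random clause is added. Hence, under $Q$ as well as $P$,
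\begin{equation}\label{eq:dom}
\Pr(\text{$j$ given positions carry given tuples of variables})\le\Big(\frac{2}{n(n-1)\cdots(n-k+1)}\Big)^{j}.
\end{equation}

\begin{lemma}\label{lem:sparse}
Let $\la\to\infty$. For every $\eps>0$ there is $\delta>0$ such that, for $1\le\ell\le\delta n$, the probability that some set $U$ of size $\ell$ has $e(U)\ge\eps\la\ell$ is at most $e^{-\la\ell}$.
\end{lemma}

\begin{proof}
Let $j=\lceil\eps\la\ell\rceil$ and $C=ek2^k/\eps$. By (\ref{eq:dom}) the probability is at most
\[
\binom n\ell\binom mj\Big(\frac{k^2\ell^2}{n^2}\Big)^j\le\Big(\frac{en}\ell\Big)^\ell\Big(\frac{C\ell}{n}\Big)^j .
\]
Choose $\delta$ so that $Cx\le e^{-1/\eps}\sqrt{x/e}$ for $0<x\le\delta$. The bound is then at most $(en/\ell)^{\ell-\eps\la\ell/2}e^{-\la\ell}$.
\end{proof}

\paragraph{Satisfiable formulas.}
Put $\ell_0=\lceil n/\la^3\rceil$, and call an event \emph{negligible} if its probability is $e^{-\Omega(\la\ell_0)}$. The next lemma is a version of facts known from \cite{BBG,CKV}, with the error bounds that we need.

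\begin{lemma}\label{lem:free}
Let $\la\to\infty$.

(1) The event $|F(\vf)|\ge\ell_0$ is negligible under $P$.

(2) An event negligible under $P$ is negligible under $Q$.

(3) If $\la\ge3\ln n$, then an event that holds whp under $P$ holds whp under $Q$.
\end{lemma}

\begin{proof}
Work under $P$. An assignment with more than $n/(4k)$ zeros violates a random clause with probability $\Omega(1)$. So some such assignment is a solution with probability at most $2^ne^{-\Omega(\la n)}$.

Suppose that there is no such solution, and that $|F(\vf)|\ge\ell$, where $1\le\ell\le n/(4k)$. The set $F(\vf)$ is the union of the zero sets of all solutions. Adding these sets one at a time, we reach a union $U$ with $\ell\le|U|\le n/(2k)$. No clause can be supported by a variable of $U$ and have its other variables outside $U$, since one of the chosen solutions would violate it. For a fixed $U$, a random clause has this form with probability at least $\la|U|/(2m)$. Therefore
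\[
P(|F(\vf)|\ge\ell)\le e^{-\Omega(\la n)}+\sum_{i\ge\ell}\Big(\frac{en}{i}\,e^{-\la/2}\Big)^i .
\]
Taking $\ell=\ell_0$ proves (1). As $Z\le2^{|F|}$, it follows that $a_{n,m}\ge2^{-\ell_0}$. If $\la\ge3\ln n$, taking $\ell=1$ gives $a_{n,m}\to1$. Now (2) and (3) follow from $Q(A)\le P(A)/a_{n,m}$.
\end{proof}

Let $R$ be a set of $r$ variables. The \emph{pattern} of $\vf$ at $R$ records the positions of the clauses meeting $R$, all signs in these clauses, and the places occupied in them by each variable of $R$. The other places in these clauses are \emph{blanks}. The \emph{size} of a pattern is its number of clauses. We also write $\pi$ for the event that the pattern is $\pi$.

Under $P$, given a pattern $\pi$ of size $j$, the clauses avoiding $R$ form a formula $\vf'$ on $V\setminus R$ with distribution $P_{n-r,m-j}$. Independently of $\vf'$, and independently for each clause, the blanks are filled with distinct uniformly random variables of $V\setminus R$. Let $Q_\pi$ be the distribution obtained in the same way when $\vf'$ is drawn from $Q_{n-r,m-j}$ instead. Let $z(\pi)\ge1$ be the number of assignments to $R$ that satisfy the $j$ clauses when every variable in a blank equals 1.

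\begin{lemma}\label{lem:transfer}
Let $\la\to\infty$, $\la\le3\ln n$, and let $r$ be fixed. Uniformly over patterns $\pi$ of size at most $\la^2$ and events $A$,
\[
Q(A\cap\pi)=P(\pi)\Big(\frac{Q_\pi(A)}{z(\pi)}+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Let $j\le\la^2$, draw $\vf'$ from $Q_{n-r,m-j}$, and write $F=F(\vf')$. Independently, let $\Gamma$ be the union of $j$ independent uniformly random subsets of $V\setminus R$ of prescribed sizes at most $k$. Let $Z_\Gamma(\vf')$ count the solutions of $\vf'$ that equal 1 on $\Gamma$. We first show that
\begin{equation}\label{eq:key}
\E\Big[\frac{Z(\vf')}{Z_\Gamma(\vf')}\,\mathbf 1_{\Gamma\cap F\ne\emptyset}\Big]=o(1).
\end{equation}

Recall that $\vf'$ arises from a satisfiable formula $\psi$ and a uniformly random solution $\sigma$ of $\psi$, and that $F=F(\psi)$. Given $\psi$ and $\Gamma$, the ratio $Z_\Gamma(\vf')/Z(\vf')$ is the probability of the observed value of $\sigma|_\Gamma$. So the conditional expectation of its inverse is the number of possible values of $\sigma|_\Gamma$, which is at most $2^{|\Gamma\cap F|}$. The left side of (\ref{eq:key}) is therefore at most
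\[
2\,\E\big[2^{|\Gamma\cap F|}-1\big]\le2\,\E\Big[\Big(1+\frac{k2^k|F|}{n-r}\Big)^{j}-1\Big]\le O(1/\la)+e^{O(\la^2)-\Omega(n/\la^2)},
\]
where the last step uses Lemma~\ref{lem:free}(1),(2). This proves (\ref{eq:key}). In particular, $\Gamma\cap F=\emptyset$ whp.

Now let $\pi$ have size $j$, and let $\Gamma$ be the set of variables in its blanks. Always $Z(\vf)\ge Z_\Gamma(\vf')$, and $Z(\vf)=z(\pi)Z(\vf')$ if $\Gamma\cap F=\emptyset$. By (\ref{eq:Q}) and (\ref{eq:key}),
\begin{equation}\label{eq:ratio}
\frac{Q(A\cap\pi)}{P(\pi)}=\frac{a_{n-r,m-j}}{a_{n,m}}\;\E_{Q_\pi}\Big[\mathbf 1_A\frac{Z(\vf')}{Z(\vf)}\Big]
=\frac{a_{n-r,m-j}}{a_{n,m}}\Big(\frac{Q_\pi(A)}{z(\pi)}+o(1)\Big).
\end{equation}

It remains to show that the first factor tends to 1. Draw $\chi$ from $P_{n-r,j}$ independently of $\vf'$. Applying (\ref{eq:key}) to the set of variables of $\chi$ gives
\[
\frac{a_{n-r,m}}{a_{n-r,m-j}}=\E\,\frac{Z(\vf')}{Z(\vf'\wedge\chi)}=1+o(1).
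\]
So the factor equals $(1+o(1))\,a_{n-r,m}/a_{n,m}$, uniformly in $j$. Take $A$ to be the whole space, multiply (\ref{eq:ratio}) by $P(\pi)$, and sum over patterns of size at most $\la^2$. Under both distributions the expected size is $O(\la)$, so the size is whp at most $\la^2$. Under $P$, whp each variable of $R$ supports a clause containing no other variable of $R$, and then $z(\pi)=1$. Hence $a_{n-r,m}/a_{n,m}\to1$.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $\la\to\infty$, $\la\le3\ln n$. Let $R$ be a set of $r=O(1)$ variables partitioned into $q$ parts, and let $\mathcal C$ be the event that every part is connected.

(1) The probability that $\mathcal C$ holds and more than $\la^2$ clauses meet $R$ is at most $n^{q-r}e^{-\la^2}$.

(2) For $W\subseteq R$, $s\ge0$ and $t\ge1$,
\[
\Pr\Big(\mathcal C\text{ and }\sum_{v\in W}s(v)\le s\Big)=O\big(\la^r n^{q-r}\,t^{s}e^{-\la|W|(1-1/t)}\big).
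\]
\end{lemma}

\begin{proof}
If $\mathcal C$ holds, it has a \emph{witness}: a spanning tree on each part, together with a clause containing each of the $r-q$ tree edges. A clause used for $i$ edges contains at least $i+1$ specified variables, and so contributes a factor $O(mn^{-i-1})=O(\la n^{-i})$ to the count of witnesses. By (\ref{eq:dom}) the expected number of witnesses is $O(\la^rn^{q-r})$. Requiring $j=\lceil\la^2\rceil-r$ further clauses to meet $R$ multiplies this bound by $\binom mj(2kr/n)^j=O(1/\la)^j$. This proves (1).

Under $P$, given a witness, the number $Y$ of other clauses supported by variables of $W$ is binomial with mean $\la|W|-o(1)$. Thus $P(Y\le s)\le t^s\,\E\, t^{-Y}=O(t^se^{-\la|W|(1-1/t)})$, which proves (2) for $P$. The event in (2) is determined by the pattern at $R$. By Lemma~\ref{lem:transfer}, $Q(\pi)\le2P(\pi)$ for patterns of size at most $\la^2$, and larger patterns are covered by (1).
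\end{proof}

\section{Success of Local Search}

Throughout this section $\la\to\infty$. We first show that almost all variables follow SD, so the output has few zeros. We then describe the local minima with few zeros.

Given a formula and the times $\tau_v$, call a set $H$ of variables \emph{stable} if $h_v(u)\ge2$ whenever $v\in H$ and $u$ agrees on $H$ with some assignment visited by SD. A union of stable sets is stable. The largest stable set is the \emph{core}.

\begin{lemma}\label{lem:follow}
Let $H$ be the core of $\vf'$. Let $\vf$ be obtained from $\vf'$ by adding variables and clauses (possibly none), so that each variable of $H$ lies in at most one new clause. In the run of LS on $\vf$, every variable of $H$ follows SD.
\end{lemma}

\begin{proof}
Use induction on the rings. Just before a ring of $v\in H$ the two processes agree on $H$. So the margin of $v$ is at least 2 in $\vf'$ and at least 1 in $\vf$, and both processes set $v$ to 1.
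\end{proof}

\begin{lemma}\label{lem:core}
Whp the core contains all but $O(\ell_0)$ variables.
\end{lemma}

\begin{proof}
Whp at least $n/3$ variables are initially 1. Fix times $\tau_v$ with this property. By Lemma~\ref{lem:free}(2) it is enough to show that failure is negligible under $P$.

Let $\beta=4^{-k}$ and $L=k2^{k+1}/\beta$. List the variables by increasing $\tau_v$ and cut the list into blocks $D_1,\dots,D_L$ of size at most $2n/L$. Let $u^i$ be the initial assignment with all of $D_1,\dots,D_{i-1}$ set to 1. Every assignment visited by SD agrees with some $u^i$ outside $D_i$. Put
\[
g_v^i=h_v(u^i)-d(v,D_i).
\]

For a tuple of variables containing $v$, exactly one choice of signs votes for $v=1$ at $u^i$, and exactly one votes for $v=0$. The first is always allowed by $P$. The second is allowed unless the other $k-1$ variables all equal 1. Hence $\E\,h_v(u^i)\ge(\frac13-o(1))^{k-1}\la\ge4\beta\la$. Also $\E\,d(v,D_i)\le k2^k\la|D_i|/n\le\beta\la$, so $\E\,g_v^i\ge3\beta\la$.

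Let $W$ be a set of $\ell_0$ variables. Then $\sum_{v\in W}g_v^i$ is a sum of $m$ independent terms, one for each clause. Each term has absolute value at most $2k$ and is nonzero with probability at most $k\ell_0/n$. By Bernstein's inequality, the event that the sum is at most $2\beta\la\ell_0$ is negligible. There are at most $L(e\la^3)^{\ell_0}$ pairs $(i,W)$. So, outside a negligible event, the set
\[
B=\{v:\ g_v^i\le2\beta\la\text{ for some }i\}
\]
has fewer than $L\ell_0$ elements.

As long as some $v\notin B$ has $d(v,B)\ge\beta\la$, add it to $B$. If $L\ell_0$ additions take place, then at that moment $L\ell_0\le|B|\le2L\ell_0$ and $e(B)\ge\beta\la|B|/(2k)$. This is negligible by Lemma~\ref{lem:sparse}. Otherwise the process stops with $|B|\le2L\ell_0$. If $v\notin B$ and $u$ agrees with $u^i$ outside $D_i\cup B$, then $h_v(u)\ge g_v^i-d(v,B)>\beta\la\ge2$. Thus $V\setminus B$ is stable.
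\end{proof}

Call $v$ \emph{weak} if $s(v)\le\la/100$. Let $T$ be the number of sets of three weak variables that lie in a common connected set of at most 25 variables. Adapting a notion of \cite{BS}, call an ordered pair $(x,y)$ a \emph{cap} if $s(x)=s(y)=1$, the clause supported by $y$ contains $\ov x$, and no other clause contains both variables. For $k=3$ the two supported clauses have the form $(x,\ov v_1,\ov v_2)$ and $(y,\ov x,\ov v_3)$. At most one of $(x,y)$ and $(y,x)$ is a cap. Let $K$ be the number of caps.

\begin{lemma}\label{lem:scarce}
Let $\la\le3\ln n$. Then $\E K=O(\nu)$, $\E T=o(\nu/\la)$, and whp no two weak variables share two clauses.
\end{lemma}

\begin{proof}
Under $P$, for a fixed pair to be a cap, two positions must hold its supported clauses, and no other clause may be supported by $x$ or $y$ or contain both. The probability is
\begin{equation}\label{eq:cap}
(1+o(1))\,m^2\cdot\frac\la m\cdot\frac{\la(k-1)}{mn}\cdot\Big(1-\frac{2\la}m+O(n^{-2})\Big)^{m-2}=(1+o(1))\frac\nu{n^2}.
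\end{equation}
Being a cap is determined by the pattern at $\{x,y\}$, and every such pattern has $z(\pi)=1$. So the probability under $Q$ is also $(1+o(1))\nu/n^2$, by Lemmas~\ref{lem:transfer} and~\ref{lem:cluster}(1).

Next apply Lemma~\ref{lem:cluster}(2) with $q=1$, $|W|=3$, $s=3\la/100$ and $t=100$. Since $0.99-0.01\ln100>0.94$, summing over all sets $R$ of size at most 25 gives $\E T\le\la^{O(1)}ne^{-2.8\la}=o(\nu/\la)$.

For the last claim, repeat the proof of Lemma~\ref{lem:cluster} with $R=W$ a pair, taking two clauses that contain the pair as the witness. The expected number of witnesses is $O(\la^2/n^2)$. So the expected number of weak pairs sharing two clauses is $O(\la^2e^{-1.8\la})=o(1)$.
\end{proof}

A \emph{zero component} is a component of the subgraph of $G(\vf)$ induced by the variables that equal 0 in the output of LS. Let $X'$ be the number of caps that are zero components.

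\begin{proposition}\label{pro:caps}
Whp every zero component contains a weak variable. If $\la\le3\ln n$, then whp
\[
X'\le X\le X'+12\la T.
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:follow} and~\ref{lem:core}, whp the output has $o(n)$ zeros. By Lemma~\ref{lem:sparse}, whp every zero component $C$ then satisfies
\begin{equation}\label{eq:avg}
\sum_{v\in C}d(v,C)\le k\,e(C)<\la|C|/1000 .
\end{equation}
An unsatisfied clause has a positive literal, whose variable equals 0. So it meets exactly one zero component.

For $v\in C$, let $p_1(v)$ and $p_0(v)$ be the numbers of votes for $v=1$ and $v=0$ at the output. Then $p_1(v)$ is the number of unsatisfied clauses containing $v$, and $p_1(v)\le p_0(v)$ because LS has stopped. A clause voting for $v=0$ contains $\ov v$ and a false positive literal, hence another variable of $C$. A clause supported by $v$ does not contain $\ov v$, and it either votes for $v=1$ or contains another variable of $C$. Therefore
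\begin{equation}\label{eq:local}
p_1(v)\le d(v,C)\qquad\text{and}\qquad s(v)\le d(v,C).
\end{equation}
By (\ref{eq:avg}), $C$ meets fewer than $\la|C|$ unsatisfied clauses, and more than $0.9|C|$ of its variables are weak. This proves the first claim. For the second we distinguish three cases.

If $|C|=1$, then $C$ meets no unsatisfied clause, by (\ref{eq:local}).

Let $C=\{x,y\}$. Both variables are weak, so by Lemma~\ref{lem:scarce} we may assume that they share exactly one clause $c$. Suppose that an unsatisfied clause $c'$ contains, say, $x$. Some clause votes for $x=0$, and it can only be $c$. Thus $c$ contains $\ov x$ and is supported by $y$. The clause $c'\ne c$ has no other zero variable, so it is supported by $x$. By (\ref{eq:local}), $s(x)=s(y)=1$, and $(x,y)$ is a cap. Conversely, a cap that is a zero component meets exactly one unsatisfied clause, the one supported by $x$.

Let $|C|\ge3$. Walk around a spanning tree of $C$ in fewer than $2|C|$ steps, and list the weak variables in order of first visit. Their number $w$ exceeds $0.9|C|$, so $w\ge3$. Split the list into $\lfloor w/3\rfloor\ge w/5>|C|/6$ consecutive triples. These span disjoint segments of the walk, and fewer than $|C|/12$ of the segments have more than 24 steps. So at least $|C|/12$ triples inside $C$ are counted by $T$. Hence the components of size at least 3 have at most $12T$ variables in total, and meet at most $12\la T$ unsatisfied clauses.
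\end{proof}

\begin{corollary}\label{cor:success}
If $\la\to\infty$ and $\nu\to0$, then whp LS finds a solution.
\end{corollary}

\begin{proof}
If $\la\le3\ln n$, then whp $K=T=0$ by Lemma~\ref{lem:scarce}. If $\la\ge3\ln n$, the expected number of weak variables under $P$ is at most $ne^{-0.9\la}=o(1)$. So whp there are none, also under $Q$ by Lemma~\ref{lem:free}(3). In both cases Proposition~\ref{pro:caps} gives $X=0$ whp.
\end{proof}

\section{Failure of Local Search}

We first define $\theta$ and show that it is the limiting probability that a cap traps LS. Counting caps then settles the case $\vr\to\infty$. Lower densities are handled with crowns.

Let $S_j=(S_j^1,S_j^2)$, $j\ge0$, be the simple random walk on $\mathbb Z^2$ started at the origin. The \emph{$N$-round game} acts on two bits $(x,y)$ and runs through rounds $j=N,N-1,\dots,1$, in this order. Round $j$ consists of independent random choices among the following actions.
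\begin{itemize}
\item With probability $\frac1{j+2}$, update $x$ with margin $y+S_j^1$.
\item With probability $\frac1{j+2}$, update $y$ with margin $x+S_j^2$.
\item With probability $\frac j{j+2}$, end the round.
\end{itemize}
Let $\theta_N^-$ and $\theta_N^+$ be the probabilities of finishing at $(0,0)$ when starting from $(1,1)$ and from $(0,0)$, respectively. These are computable rational numbers. Indeed, given $S_j$, round $j$ has the $4\times4$ transition matrix $j((j+2)I-M_x-M_y)^{-1}$, where $M_x$ and $M_y$ are the matrices of the two updates.

\begin{lemma}\label{lem:theta}
There is a constant $\theta$ with $\theta_N^-\le\theta\le\theta_N^+$ for all $N$, and $\theta_N^+-\theta_N^-=O(N^{-1/3})$. Moreover, $0<\theta\le\frac14$.
\end{lemma}

\begin{proof}
Each update is a monotone function of $(x,y)$. Hence $\theta_N^-\le\theta_{N+1}^-\le\theta_{N+1}^+\le\theta_N^+$.

Consider the rounds $j>J=\lfloor N^{2/3}\rfloor$. A given bit is never updated in them with probability $\prod_{j=J+1}^N\frac j{j+1}=O(N^{-1/3})$. The result of an update does not depend on the state unless the relevant coordinate of $S_j$ is $0$ or $-1$. The expected number of updates of this exceptional kind in these rounds is $\sum_{j>J}\frac2j\,O(j^{-1/2})=O(N^{-1/3})$. So with probability $1-O(N^{-1/3})$ the final state does not depend on the initial one.

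If $S_4=(-2,-2)$ and both bits are updated in round 4, the state becomes $(0,0)$. It stays there, since $S_1,S_2,S_3$ have no positive coordinate. Thus $\theta\ge\theta_4^->0$.

An update with coordinate 0 never changes a bit from 1 to 0, and one with a positive coordinate sets the bit to 1. So to pass from $(1,1)$ to $(0,0)$, each bit must have an update with nonzero coordinate, and at the last of them the coordinate must be negative. The two coordinates of the walk can be reflected independently, so $\theta_N^-\le\frac14$.
\end{proof}

Let $(x,y)$ be a cap. The clauses meeting it, other than the two supported ones, are its \emph{side clauses}. Each contains exactly one of the literals $x,\ov x,y,\ov y$, which we call its \emph{kind}, and at least one positive literal in a blank. A side clause is \emph{simple} if exactly one of its blanks is positive. The cap is \emph{regular} if
\begin{itemize}
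\item[(a)] it has at most $2^{k+1}\la$ side clauses, and the number of simple clauses of each kind is within $\la^{2/3}$ of $\la$;
\item[(b)] all blanks of the pattern at $\{x,y\}$ hold distinct variables.
\end{itemize}
The variables in the blanks are the \emph{neighbors} of the cap. In the \emph{idealized run}, $x$ and $y$ are updated at their rings as in LS, while the neighbors take their values from SD. Let $I_{xy}$ be the indicator that the idealized run ends with $x=y=0$. If all neighbors follow SD, then $I_{xy}=1$ exactly when the cap is a zero component.

\begin{lemma}\label{lem:trap}
As $\la\to\infty$, we have $\Pr(I_{xy}=1\mid\vf)=\theta+o(1)$, uniformly over formulas $\vf$ and their regular caps $(x,y)$.
\end{lemma}

\begin{proof}
The times $\tau_v$ of the neighbors are independent, with $\Pr(\tau_v>t)=\frac12e^{-t}$ for $t\ge0$. Let $t_*=\frac23\ln\la$, and call a neighbor \emph{late} if $\tau_v>t_*$. With probability $1-O(\la^{-1/3})$, no side clause has two late neighbors and the two supported clauses have none. Call this event $\mathcal A$.

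On $\mathcal A$, the votes after time $t_*$ are as follows. The two supported clauses together contribute $1-(1-y)=y$ to the margin of $x$, and $x$ to the margin of $y$. A side clause that is not simple has a true literal in a blank, so it casts no vote on $x$ or $y$. A simple clause with positive neighbor $v$ votes for its kind exactly until time $\tau_v$, which we call its \emph{expiry time}.

Fix $N$, and let $t_1\ge t_2\ge\cdots$ be the expiry times. The number exceeding $t_*$ is binomial with mean $(2+o(1))\la^{1/3}$, so whp $t_{N+1}>t_*$. Encode the kinds $x,\ov x,y,\ov y$ by $(1,0),(-1,0),(0,1),(0,-1)$, and let $\xi_i$ be the kind of the clause expiring at $t_i$. On $\mathcal A\cap\{t_{N+1}>t_*\}$, the pair of margins during $(t_{j+1},t_j)$ is
\[
(y,x)+\xi_1+\dots+\xi_j\qquad(1\le j\le N).
\]
After $t_1$ it is $(y,x)$. From then on $(0,0)$ never changes, and every other state leads to $(1,1)$.

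To find the distribution of these data, condition only on the number of positive expiry times, which whp exceeds $N$. These times are then independent exponentials of rate 1. So the gaps $t_j-t_{j+1}$, $j\le N$, are independent exponentials of rates $j$, and they are independent of the order in which the clauses expire. By (a), $(\xi_1,\dots,\xi_N)$ is within $o(1)$ in total variation of a sequence of independent uniform steps. The clocks of $x$ and $y$ have rate 1, so their rings during $(t_{j+1},t_j)$ are distributed as the updates in round $j$ of the game.

Thus the idealized run between $t_{N+1}$ and $t_1$ can be coupled to agree whp with the $N$-round game started from some state. Monotonicity holds for every outcome of the walk and of the updates, so
\[
\theta_N^--o(1)\le\Pr(I_{xy}=1\mid\vf)\le\theta_N^++o(1).
\]
Since $N$ was arbitrary, Lemma~\ref{lem:theta} finishes the proof.
\end{proof}

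\begin{lemma}\label{lem:count}
Let $\la\to\infty$ and $\nu=\Omega(1)$.

(1) For every fixed $r$, $\E[K(K-1)\cdots(K-r+1)]=(1+o(1))\nu^r$.

(2) The expected number of caps that are not regular, or have a neighbor that does not follow SD, is $o(\nu)$.
\end{lemma}

\begin{proof}
The hypothesis implies $\la\le3\ln n$.

(1) Fix $r$ disjoint ordered pairs. Consider the event that they are all caps and no clause meets two of them. The calculation (\ref{eq:cap}), now with $2r$ supported clauses, shows that its probability under $P$ is $(1+o(1))(\nu/n^2)^r$. The corresponding patterns have $z(\pi)=1$, so the same holds under $Q$ by Lemmas~\ref{lem:transfer} and~\ref{lem:cluster}(1). Such tuples contribute $(1+o(1))\nu^r$.

For any other tuple of $r$ distinct caps, the union $R$ induces $q\le r$ components, each of size at least 2 and one of size at least 3. So $|R|\ge2q+1$. Apply Lemma~\ref{lem:cluster}(2) with $W=R$, $s=|R|$ and $t=\la$. For given $q$ and $|R|$, such tuples contribute at most
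\[
\la^{O(1)}n^qe^{-\la|R|}\le\la^{O(1)}e^{-\la}\nu^q=o(\nu^r).
\]

(2) Condition on a fixed pair $(x,y)$ being a cap. Under $P$, the number of simple clauses of each kind is binomial with mean $\la+o(1)$. The number of side clauses is binomial with mean $(2^{k+1}-4)\la+o(1)$. So (a) holds whp. By Lemmas~\ref{lem:transfer} and~\ref{lem:cluster}(1), the same is true under $Q$.

Condition further on a pattern $\pi$ satisfying (a). By Lemma~\ref{lem:transfer} we may replace $Q(\,\cdot\mid\pi)$ by $Q_\pi$, at a cost of $o(1)$. Now, for both distributions, the $O(\la)$ blanks are filled independently of $\vf'$ and of the times $\tau_v$. By Lemma~\ref{lem:core}, whp the core of $\vf'$ misses $O(n/\la^3)$ variables. Given this, with probability $1-O(\la^{-2}+\la^2/n)$ the blanks hold distinct variables of that core. Then the cap is regular, and its neighbors follow SD by Lemma~\ref{lem:follow}.
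\end{proof}

\begin{proposition}\label{pro:high}
Parts (1) and (2) of Theorem~\ref{the:main} hold when $\vr\to\infty$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:success} we may assume $\nu=\Omega(1)$. The \emph{territory} of a cap consists of its two variables and its neighbors. Call a cap \emph{good} if it is regular and its territory meets no other territory. A cap whose territory meets another one lies in a triple counted by $T$, so there are at most $3T$ such caps.

Let $K'$ be the number of good caps, and let $Y$ be the sum of $I_{xy}$ over them. Lemmas~\ref{lem:scarce} and~\ref{lem:count}(2) give $\E(K-K')=o(\nu)$ and $\E|X'-Y|=o(\nu)$. With Proposition~\ref{pro:caps} and $\E(\la T)=o(\nu)$, this shows that $(K-K')/\nu$ and $(X-Y)/\nu$ tend to 0 in probability.

Given $\vf$, the indicator $I_{xy}$ depends only on the clocks and initial values in the territory of the cap. So $Y$ is a sum of $K'$ conditionally independent indicators, each of mean $\theta+o(1)$ by Lemma~\ref{lem:trap}.

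If $\nu\to\nu_0<\infty$, then $K$ is asymptotically Poisson with mean $\nu_0$ by Lemma~\ref{lem:count}(1), and whp $K'=K$ and $X=Y$. By thinning, $X$ is asymptotically Poisson with mean $\theta\nu_0$. If $\nu\to\infty$, Chebyshev's inequality gives first $K/\nu\to1$ and then $Y/\nu\to\theta$ in probability.
\end{proof}

For bounded $\nu$ the proof also describes individual instances: whp a formula with $K$ caps is solved with probability $(1-\theta)^K+o(1)$ over the choices of the algorithm.

\medskip
We turn to lower densities. As in \cite{BS} for $k=3$, a \emph{crown} consists of a central clause $(l_1,\dots,l_k)$ and $k$ outer clauses, the $i$th of which contains $\ov l_i$. These $k+1$ clauses must involve $k^2$ distinct variables, none of which occurs elsewhere in the formula. Distinct crowns are disjoint.

A crown is \emph{stuck} if $\ov l_1,\dots,\ov l_k$ are its only true literals. This determines the values of all its variables. The stuck assignment violates exactly one clause of the crown, and so does every assignment at distance 1 from it. Hence LS can neither leave nor enter it. A crown is therefore stuck in the output exactly when it is stuck initially. This has probability $2^{-k^2}$, independently for different crowns.

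\begin{proposition}\label{pro:low}
Parts (1) and (2) of Theorem~\ref{the:main} hold when $\vr\to0$.
\end{proposition}

\begin{proof}
A uniformly random 2-CNF of density at most $1/2$ is whp satisfiable \cite{CR}. Keeping two literals of each clause shows the same for $k$-CNFs. So we may replace $\Sat(n,m)$ by $\Phi(n,m)$. For $\Pl(n,m)$ we keep the planted assignment random. In both cases the tuples of variables of the clauses are independent and uniform.

Let $Y$ be the number of stuck crowns, so $Y\le X$. For every literal $l$ of a clause left unsatisfied by LS, some clause has $\ov l$ as its only true literal. These $k$ clauses are distinct. Together with the unsatisfied clause they form a stuck crown, unless they involve fewer than $k^2$ variables or meet a further clause. Counting these exceptional configurations gives
\[
\E(X-Y)=O\big(m\vr^k(1/n+\vr)\big)=o(\mu).
\]

Under $\Phi(n,m)$, a given list of $k+1$ positions holds the central clause and the $k$ outer clauses of a crown, in order, with probability $(1+o(1))(k/2n)^k$. Under $\Pl(n,m)$ this is multiplied by
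\[
\frac{(1-2^{-k})^k-2^{-k}}{(1-2^{-k})^{k+1}},
\]
because the numerator is the fraction of assignments that satisfy a crown. Hence $\E Y\le(1+o(1))\mu$, which settles the case $\mu\to0$.

In the other cases $m\to\infty$. For any fixed number $r$ of disjoint lists of positions the probabilities above multiply, up to a factor $1+o(1)$. So the $r$th factorial moment of $Y$ is $(1+o(1))\mu^r$. The method of moments gives (1), and Chebyshev's inequality gives (2).
\end{proof}

At constant density Lemma~\ref{lem:transfer} is not available. We use a switching argument that works for both distributions.

\begin{proposition}\label{pro:const}
If $\vr=\Theta(1)$, then whp $\vf$ has $\Omega(n)$ crowns, and $X=\Theta(n)$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the set of all satisfiable formulas or, in the planted case, of all formulas satisfied by the all-ones assignment. Then $\vf$ is uniform in $\mathcal F$. Let $\mathcal F_i$ consist of the members with exactly $i$ crowns. Fix a constant $D\ge2k\vr$, so that at least $n/2$ variables occur at most $D$ times. Let $i\le\gamma n$, where $\gamma>0$ is a small constant.

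Take a formula in $\mathcal F_i$ and fix a solution $\sigma$, the all-ones one in the planted case. Choose distinct, pairwise nonadjacent variables $v_1,\dots,v_{k^2},w_1,\dots,w_{k^2}$ outside the crowns, each occurring at most $D$ times. Choose also $k+1$ distinct positions outside the crowns. There are $\Omega(n^{2k^2+k+1})$ choices. Replace each literal of $v_l$ by the literal of $w_l$ with the same value under $\sigma$. Then overwrite the chosen positions by a crown on $v_1,\dots,v_{k^2}$ satisfied by $\sigma$, built by a fixed rule.

The result lies in $\mathcal F$, keeps all old crowns, and has at least one new crown. Every new crown contains a chosen variable or a variable of an overwritten clause. So there are at most $C_1=3k^2+k$ new crowns.

Given the result, we recover the original formula and the choices by specifying:
\begin{itemize}
\item the inserted crown and the order of its variables and positions, in $O(i+C_1)$ ways;
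\item the variables $w_l$, in at most $n^{k^2}$ ways;
\item the original literal at each of the at most $2D$ occurrences of each $w_l$, in $O(1)$ ways;
\item the original clauses in the overwritten positions, in $O(n^{k^2+k})$ ways.
\end{itemize}
Therefore, with $C_2$ independent of $\gamma$, and for $\gamma$ small enough,
\[
|\mathcal F_i|\le C_2\,\frac{i+C_1}n\max_{1\le l\le C_1}|\mathcal F_{i+l}|\le\frac12\max_{1\le l\le C_1}|\mathcal F_{i+l}| .
\]
Iterating gives $|\mathcal F_i|\le2^{-\lfloor\gamma n/(2C_1)\rfloor}|\mathcal F|$ for all $i\le\gamma n/2$. So whp there are more than $\gamma n/2$ crowns, and whp a constant fraction of them are stuck. Finally, $X\le m=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Part (3) is Proposition~\ref{pro:const}, and part (2) follows from Propositions~\ref{pro:high} and~\ref{pro:low}. Every subsequence has a further subsequence along which $\vr$ and $\mu$ converge in $[0,\infty]$. If the limit of $\mu$ is finite, then $\vr\to0$ or $\vr\to\infty$, so the same two propositions give part (1). Along each such subsequence, one of (1)--(3) shows that $\Pr(X=0)-e^{-\mu}\to0$. Hence this holds along the whole sequence.
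\end{proof}

\end{document}
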